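\documentclass[preprint]{aastex}
\usepackage{amsmath,amsfonts}

\begin{document}

\title{Particle motion on time-dependent topological black holes\\ in $n+2$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study massive and massless particles outside black holes whose metric is a warped product with an $n$-dimensional horizon section $\Sigma$. No time-like Killing vector is assumed, so there is no conserved energy. We prove that the null convergence condition forbids confined orbits as soon as the Ricci curvature of $\Sigma$ is non-positive in one direction. For closed $\Sigma$ this criterion is also necessary. The proof gives explicit bounds for the proper time and the transverse distance available to a particle outside the horizon, and in the hyperbolic case the distance grows at most logarithmically with the largest radius reached. Under uniformity conditions on the metric, time-dependent topological Lifshitz black holes capture every massive particle and every non-radial photon, although these may bounce before falling in.
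\end{abstract}

\section{Introduction}

The AdS/CFT correspondence \citep{Maldacena} and its non-relativistic extensions \citep{Kachru} have drawn attention to black holes with planar, toroidal or hyperbolic horizons. At large distance these approach the Lifshitz metric
\begin{equation}
ds^2=-\frac{r^{2z}}{\ell^{2z}}\,dt^2+\frac{\ell^2}{r^2}\,dr^2+\frac{r^2}{\ell^2}\,d\vec x^{\,2},
\end{equation}
which is anti-de Sitter space when $z=1$. Static solutions describe thermal equilibrium in the dual theory, while quenches and thermalization require black holes that evolve in time \citep{Keranen}.

The geodesics of several static Lifshitz black holes are known in closed form. \citet{ORVV} integrated those of the four-dimensional $z=2$ topological black hole of \citet{Mann}. They found that it has no confined orbits: all massive particles and all non-radial photons end at the horizon. Similar behavior was found in $2+1$ dimensions \citep{Cruz} and for a planar $z=2$ solution \citep{OVVM}, and the escape of radial photons in finite coordinate time was extended to other exponents by \citet{VV}. In static spacetimes there is a general reason for the absence of orbits. \citet{Hoyos} showed that the null energy condition makes a radial flux built from the local speed of light monotonic, and a similar monotonic quantity, for flat and hyperbolic sections, is used by \citet{Yang}. This controls the slope of the effective potential, and we claim no novelty for the static case. Photon surfaces \citep{Claudel} with planar and hyperbolic symmetry were studied by \citet{Koga} and \citet{KogaHarada}. For evolving spacetimes their equation has been written down and solved in particular models of spherical collapse and accretion \citep{CaoSong,KAKO}. We know of no result that excludes confined orbits from general evolving topological black holes.

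In this article we prove such a result, in every dimension $n+2\geq4$, with arbitrary time dependence and without field equations or asymptotic conditions. For instance, consider a particle that stays outside a four-dimensional hyperbolic black hole, at radii not larger than $r_M$. We show that the distance it covers on the unit hyperbolic plane, and its proper time, obey
\begin{equation}
\Delta\phi\leq\sqrt2\left(\pi+2\ln\frac{r_M}{r_H}\right),\qquad
\Delta\tau\leq\sqrt2\,r_M\left(\pi+2\ln\frac{r_M}{r_H}\right),
\label{intro}
\end{equation}
where $r_H$ is the horizon radius at the initial advanced time. Flat horizons obey a different bound, which is attained.

In place of the effective potential, we use the supposed orbit as a barrier and examine the longest curves between it and the horizon. The tools come from comparison geometry. Convex barriers and extremal curves of a conformal metric were applied to static spacetimes by \citet{GSW}. The focusing inequality that we need is a Bakry--\'Emery inequality with non-positive synthetic dimension, as in \citet{WW}, and \citet{LMO} derive from such inequalities a Bonnet--Myers theorem, which in our variables would give a power of $r_M/r_H$. Our bound for flat horizons follows the covering argument of \citet{HK}, whose Lorentzian version is in \citet{TG}, and resembles the area comparisons on light-sheets of \citet{Bousso} and \citet{Wall}. The estimates that we need are derived below.

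Section 2 presents the spacetimes and a time-dependent version of Mann's black hole. Section 3 contains the bounds, their consequences for null and time-like geodesics, and the capture theorem. Section 4 collects the conclusions.

\section{Time-Dependent Topological Black Holes}

Let $\Sigma$ be a complete Riemannian manifold of dimension $n\geq2$, with metric $d\Sigma^2$. We consider the spacetimes
\begin{equation}
ds^2=r^2\left(h+d\Sigma^2\right),\qquad h=-e^{2w}\,dU\,dV,
\label{metric}
\end{equation}
where $r>0$ and $w$ are smooth functions on an open set $Q$ of the $(U,V)$ plane. Both coordinates increase to the future. The horizon is $U=0$, the exterior is $U<0$, and we write $\mathcal E=Q\cap\{U\leq0\}$. Our assumptions are the following.

\begin{itemize}
\item[(A1)] Ingoing radial rays reach the horizon: if $(U,V)\in\mathcal E$, then $[U,0]\times\{V\}\subset\mathcal E$.
\item[(A2)] In $\mathcal E$ we have $\partial_Ur\leq0\leq\partial_Vr$.
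\item[(A3)] In $\mathcal E$ we have $R_{\mu\nu}k^\mu k^\nu\geq0$ for every null vector $k$.
\item[(A4)] At some point of $\Sigma$ there is a unit vector $e$ with $\mathrm{Ric}_\Sigma(e,e)=-K\leq0$.
\end{itemize}

In Einstein gravity, with any cosmological constant, (A3) is the null energy condition. It makes $r$ a concave function of the affine parameter along radial rays. Hence (A2) follows from (A3) whenever the outgoing rays of the exterior go to $r=\infty$ and the ingoing ones come from there. Flat sections have $K=0$ and unit hyperbolic sections have $K=n-1$. By the theorem of \citet{Myers}, (A4) holds for every metric on a closed manifold with infinite fundamental group.

A null vector has the form $k=X+e$, with $X$ tangent to $Q$, $e$ tangent to $\Sigma$, and $|e|^2=-h(X,X)$. Put $\psi=\ln r$. The conformal transformation law of the Ricci tensor gives
\begin{equation}
R_{\mu\nu}k^\mu k^\nu=\mathcal C\,|e|^2+\mathrm{Ric}_\Sigma(e,e)-n\left[\nabla^2\psi(X,X)-(X\psi)^2\right],
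\label{ricci}
\end{equation}
where $\nabla$ is the connection of $h$, $\nabla^2$ is the Hessian, and $\mathcal C=-4e^{-2w}\partial_U\partial_Vw$ is minus the Gauss curvature of $h$. Choosing $e$ as in (A4), we obtain
\begin{equation}
\mathcal C\geq K+n\left[\nabla^2\psi(u,u)-(u\psi)^2\right]
\label{key}
\end{equation}
throughout $\mathcal E$, for every $u$ with $h(u,u)=-1$. This inequality refers to $Q$ alone, so the vector in (A4) need not be related to the motion of any particle.

Explicit solutions are usually given in advanced coordinates,
\begin{equation}
ds^2=-N^2dv^2+2e^{\delta}\,dv\,dr+r^2d\Sigma^2,
\label{EF}
\end{equation}
where $N^2$ and $\delta$ are smooth functions of $(v,r)$ for $v\geq v_0$. The horizon $r=r_+(v)>0$ is a solution of the outgoing ray equation $dr/dv=e^{-\delta}N^2/2$, the metric is regular across it, and $N^2\geq0$ for $r\geq r_+$. Followed backwards, an exterior outgoing ray stays above the horizon and reaches $v=v_0$ at some radius $r_0$. Taking $V=v$ and $U=r_+(v_0)-r_0$ brings the region $v>v_0$ to the form (\ref{metric}), with (A1) and (A2) satisfied.

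As an example, take $n=2$, $\Sigma$ hyperbolic, and
\begin{equation}
e^\delta=\frac r\ell,\qquad N^2=\frac{r^2}{\ell^2}F,\qquad
F=\frac{r^2}{\ell^2}-\frac12-\frac{M(v)}{r^2}.
\label{vaidya}
\end{equation}
For $M=0$ this is the black hole studied by \citet{ORVV}. The last term adds infalling radiation, in the manner of \citet{Keranen}. Let $M$ be non-negative, non-decreasing and constant at late times, and let $r_+(v)$ be the outgoing ray that finally coincides with the zero of $F$. Along this ray $dF/dv\leq\frac12e^\delta(\partial_rF)F$, so a negative $F$ would stay negative. Therefore $F\geq0$ on the horizon and, since $\partial_rF>0$, also outside it. In particular $r_+\geq\ell/\sqrt2$. For a null vector with components $\dot v$, $\dot r$ and $L=r^2|e|$, a direct calculation gives
\begin{equation}
R_{\mu\nu}k^\mu k^\nu=\frac{2\dot r^2}{r^2}+\frac{M'(v)\,\dot v^2}{\ell\,r^2}
+\frac{L^2}{r^2}\left(\frac4{\ell^2}-\frac1{r^2}\right)\geq0 .
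\label{necex}
\end{equation}
Thus (A1)--(A4) hold, with $K=1$.

\section{Geodesic Structure}

Let $\lambda$ be an affine parameter, and let $X$ and $e$ be the two parts of the velocity. The Lagrangian of a test particle is
\begin{equation}
2\mathcal L=r^2\left[h(X,X)+|e|^2\right]=-m,
\label{lag}
\end{equation}
with $m=1$ for massive particles and $m=0$ for photons. The equations on $\Sigma$ say that the particle follows a geodesic of $\Sigma$, whose arc length $\phi$ satisfies
\begin{equation}
r^2\dot\phi=L,
\end{equation}
with $L\geq0$ constant. (The angle $\phi$ of \citet{ORVV} should be read as this arc length, since a circle of the hyperbolic plane is not a geodesic.)

Put $W=\sqrt{mr^2+L^2}$. Except for radial photons we have $W>0$, and the projection $\gamma$ of the world line on $Q$ is time-like. Its arc length $s$ in the metric $h$ obeys
\begin{equation}
d\lambda=\frac{r^2}{W}\,ds,\qquad d\phi=\frac LW\,ds .
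\label{param}
\end{equation}
Let $u=(u^U,u^V)$ be the unit tangent of $\gamma$ and $\nu=(-u^U,u^V)$ its outward unit normal. Since $r^2X=Wu$, the Euler--Lagrange equations on $Q$ read $W\nabla_u(Wu)=-m\,r\nabla r$. Their normal component gives $\nabla_uu=a\,\nu$, where
\begin{equation}
a=-\frac{m\,r\,\nu(r)}{W^2}\leq0
\label{acc}
\end{equation}
by (A2). In the metric $h$, therefore, photons move on geodesics and massive particles accelerate towards the black hole. This is the only property of $\gamma$ used in Secs. 3.1 and 3.2, where lengths and geodesics always refer to $h$.

\subsection{Longest Curves}

Take an arc of $\gamma$ in the exterior, from $p$ to $q$. Let $T$ be its length, and suppose that $r\leq r_M$ on it. The arc is a graph $U=G(V)$ over $[V_p,V_q]$. We use two kinds of initial set $S$.

\begin{itemize}
\item[(a)] $S$ is the point $p$. We then put $V_S=V_p$.
\item[(b)] $S$ is a smooth space-like arc that leaves $p$ inwards, orthogonally to $\gamma$, and ends at a point $(0,V_S)$ of the horizon. It extends $G$ as a decreasing function on $[V_S,V_p]$.
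\end{itemize}
Arcs of type (b) always exist. Indeed, by (A1) a neighborhood of the ingoing ray from $p$ to the horizon lies in $Q$, and in it we can draw a curve with $dV/dU<0$ and any prescribed negative slope at $p$. The choice of $S$ does not depend on $q$.

In both cases the region
\begin{equation}
\mathcal D=\{V_S\leq V\leq V_q,\ \ G(V)\leq U\leq0\}
\end{equation}
is a compact subset of $\mathcal E$. By (A2),
\begin{equation}
r_H\leq r\leq r_M\quad\text{in }\mathcal D,\qquad\text{where } r_H=r(0,V_S).
\label{rbounds}
\end{equation}

For $x\in\mathcal D$, let $d(x)$ be the supremum of the lengths of future-directed causal curves from $S$ to $x$ that stay in $\mathcal D$. With $U=t-y$ and $V=t+y$, causal curves are graphs $y(t)$ with $|y'|\leq1$. They form a compact family, and length is upper semicontinuous on it \citep{BEE}. Hence the supremum is attained, and $d$ is upper semicontinuous. Suppose that $d(x)>0$ and let $c$ be a longest curve. It has three properties.

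\emph{First, $c$ is a time-like geodesic.} Two nearby points of $c$ are joined by a causal geodesic, which is the unique longest causal curve between them \citep{BEE}. It suffices to show that this chord lies in $\mathcal D$. Since $U$ and $V$ do not decrease along the chord, it could leave $\mathcal D$ only across $\gamma$.

A time-like graph with acceleration $a$ satisfies
\begin{equation}
y''+(1-y'^2)\left(\partial_yw+y'\,\partial_tw\right)=a\,e^w(1-y'^2)^{3/2}.
\end{equation}
Let $\Delta(t)$ be the value of $y$ on the chord minus its value on $\gamma$. Subtracting the two equations and using (\ref{acc}), we get
\begin{equation}
\Delta''\geq-C\left(|\Delta|+|\Delta'|\right),
\label{maxp}
\end{equation}
with a constant $C$ that is uniform for short chords. Suppose that $\Delta$ is positive on an interval of length $\varepsilon$ and vanishes at its ends. Let $\beta>0$ be the largest value of $-\Delta'$ after the maximum of $\Delta$, so that $\Delta\leq\varepsilon\beta$. Integrating (\ref{maxp}) up to the point where $-\Delta'=\beta$, from the last preceding zero of $\Delta'$, gives $\beta\leq C\varepsilon(1+\varepsilon)\beta$. This is impossible for small $\varepsilon$.

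Thus short chords stay in $\mathcal D$, and $c$ coincides with them. It is an unbroken geodesic, and it is time-like because its length is positive.

\emph{Second, in case (b), $c$ leaves $S$ orthogonally.} It does not start on the horizon, because $d(x)>0$. If it starts at an interior point of $S$, orthogonality follows from the first variation of length. If it starts at $p$, it cannot point outwards of $\gamma$. If it pointed strictly inwards, sliding its initial point inwards along $S$ would increase its length to first order. So it is tangent to $\gamma$, which is normal to $S$.

\emph{Third, $c$ has no conjugate or focal point before $x$.} From now on a prime denotes the derivative with respect to arc length on $c$, and $u$, $\nu$ also denote the tangent and outward normal of $c$. Define $J$ by
\begin{equation}
J''+\mathcal CJ=0,
\label{jacobi}
\end{equation}
with $J(0)=0$, $J'(0)=1$ in case (a), and $J(0)=1$, $J'(0)=\theta$ in case (b). Here $\theta$ is the expansion of the future unit normal of $S$.

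Although $c$ may touch $\gamma$, or even coincide with it, a small displacement of $c$ towards smaller $y$ stays in $\mathcal D$, provided that $x$ is fixed and the initial point stays on $S$. The second variation of length then gives
\begin{equation}
\int_0^{d(x)}\left(f'^2-\mathcal Cf^2\right)ds+\theta f(0)^2\geq0
\label{index}
\end{equation}
for every $f\geq0$ that vanishes at $x$. In case (a) we also require $f(0)=0$, and the last term is absent. The left side does not change when $f$ is replaced by $|f|$, so the sign restriction can be dropped. If $J$ had a zero before $x$, the function equal to $J$ up to that zero and to $0$ afterwards would give equality in (\ref{index}). It would be a minimizer with a corner, which is impossible. Hence $J>0$ for $0<s<d(x)$.

We can therefore define on $c$ the weighted expansion
\begin{equation}
\Theta=\left(\ln r^nJ\right)'=\frac{J'}{J}+n\psi'.
\end{equation}
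On a geodesic $\nabla^2\psi(u,u)=\psi''$. Equations (\ref{key}) and (\ref{jacobi}) then give $\Theta'\leq-K+n\psi'^2-(J'/J)^2$, that is,
\begin{equation}
\Theta'\leq-K-\Theta^2+2n\psi'\Theta-n(n-1)\psi'^2 .
\label{riccati}
\end{equation}

\subsection{Bounds on the Length}

\subsubsection{Negative Curvature}

Let $K>0$. We use case (a) with $x=q$. Since $\gamma$ is one of the competing curves, $T\leq d(q)$. Equation (\ref{riccati}) can be written as
\begin{equation}
\Theta'-2\psi'\Theta\leq-K-\frac{\Theta^2}{n}-\frac{n-1}{n}\left(\Theta-n\psi'\right)^2 .
\end{equation}
We drop the last term and put $Y=\Theta/(\sqrt{nK}\,r^2)$, which gives
\begin{equation}
Y'\leq-\sqrt{\frac Kn}\left(\frac1{r^2}+r^2Y^2\right)\leq-\sqrt{\frac Kn}\;\Phi(Y).
\end{equation}
Here $\Phi$ is the minimum of the bracket over the range (\ref{rbounds}),
\begin{equation}
\Phi(Y)=\begin{cases}
r_M^{-2}+r_M^2Y^2, & |Y|\leq r_M^{-2},\\[2pt]
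2|Y|, & r_M^{-2}\leq|Y|\leq r_H^{-2},\\[2pt]
r_H^{-2}+r_H^2Y^2, & |Y|\geq r_H^{-2}.
\end{cases}
\end{equation}
The function $Y$ is finite for $0<s<d(q)$, so
\begin{equation}
\sqrt{\frac Kn}\;d(q)\leq\int_{-\infty}^{\infty}\frac{dY}{\Phi(Y)}
=2\left(\frac\pi4+\ln\frac{r_M}{r_H}+\frac\pi4\right).
\end{equation}
We have obtained
\begin{equation}
T\leq\sqrt{\frac nK}\left(\pi+2\ln\frac{r_M}{r_H}\right).
\label{bound1}
\end{equation}

\subsubsection{Vanishing Curvature}

Now let $K=0$; the argument also applies when $K>0$. A single geodesic no longer gives a bound, and we use all the longest curves that end on the horizon. We take case (b), with $\alpha$ the arc length on $S$ increasing outwards, and define
\begin{equation}
\mathcal A=\int_Sr^n\,d\alpha,\qquad
B=\max\left\{0,\ \max_S\frac{\Theta_0}{r^{2n}}\right\},\qquad b=B\,r_M^{2n}.
\end{equation}
Here $\Theta_0=\theta+n\,u_0(\psi)$, with $u_0$ the future unit normal of $S$, is the initial value of $\Theta$. The numbers $\mathcal A$, $B$ and $r_H$ depend only on $S$.

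By (\ref{riccati}), $\xi=\Theta/r^{2n}$ satisfies $\xi'\leq-r^{2n}\xi^2$ with $\xi(0)\leq B$. Thus $\xi\leq B/(1+B\Lambda)$, where $\Lambda=\int_0^sr^{2n}ds$. This says that $\Theta\leq[\ln(1+B\Lambda)]'$. Integrating and using (\ref{rbounds}), we find
\begin{equation}
0\leq J\leq\left(\frac{r(\alpha)}{r_H}\right)^n(1+bs)
\label{Jbound}
\end{equation}
along any longest curve that starts at the point $\alpha$ of $S$, up to and including its end.

Next consider $d$ on the horizon segment $V_S\leq V\leq V_q$. It vanishes at $V_S$ and is positive elsewhere. It is upper semicontinuous. It is also lower semicontinuous, because the end of a time-like longest curve can be moved slightly along the horizon. Finally, $\gamma$ followed by the ingoing ray through $q$ is a competing curve, so $d(0,V_q)\geq T$. Therefore $d$ takes every value in $(0,T]$ on the horizon.

Let $O$ be the set of $\alpha$ whose normal geodesic reaches the horizon, and let $\sigma(\alpha)$ be its length at arrival. Time-like curves cross the horizon transversally, so $O$ is open in $S$ and $\sigma$ is smooth. When $\alpha$ varies, the point of arrival moves with velocity $(d\sigma/d\alpha)\,u+J\nu$. This must be parallel to the horizon generator $u+\nu$, whence
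\begin{equation}
\frac{d\sigma}{d\alpha}=J .
\label{hit}
\end{equation}

Let $O'$ be the relatively closed subset of $O$ on which (\ref{Jbound}) holds at $s=\sigma(\alpha)$. It contains the initial point of every longest curve of positive length to the horizon, so $\sigma(O')\supset(0,T]$. The measure of the image of a set under a smooth function is at most the integral over that set of the absolute value of the derivative. Applying this to $\alpha\mapsto\int_0^{\sigma(\alpha)}ds/(1+bs)$, we get
\begin{equation}
\int_0^T\frac{ds}{1+bs}\leq\int_{O'}\frac{J\,d\alpha}{1+b\sigma}\leq\frac{\mathcal A}{r_H^n},
\end{equation}
and therefore
\begin{equation}
T\leq\frac1b\left[\exp\left(\frac{b\,\mathcal A}{r_H^n}\right)-1\right].
\label{bound2}
\end{equation}
If $\Theta_0\leq0$ on $S$, then $b=0$ and the bound becomes $T\leq\mathcal A/r_H^n$, whatever the value of $r_M$.

The bound (\ref{bound2}) cannot be improved under our assumptions. Take $r$ constant, $w=0$ and $\Sigma$ flat, so that $U=0$ is a Rindler horizon, and let $S$ have constant expansion $\theta=b\geq0$. Then $J=1+bs$, and (\ref{hit}) shows that the normal geodesic from $p$ reaches the horizon after exactly the length in (\ref{bound2}).

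\medskip
Neither bound depends on $q$, and $r^2/W$ is an increasing function of $r$. Returning to (\ref{param}), we arrive at the main result.

\begin{quote}
\textbf{Theorem 1.} \emph{Assume (A1)--(A4), and consider a massive particle or a non-radial photon starting at an exterior point $p$. Let $T_*$ be the right side of (\ref{bound2}) or, if $K>0$, that of (\ref{bound1}). As long as the particle stays outside the horizon with $r\leq r_M$,}
\begin{equation}
\Delta\phi\leq T_*,\qquad
\Delta\lambda\leq\frac{r_M^2\,T_*}{\sqrt{m\,r_M^2+L^2}} .
\label{main}
\end{equation}
\emph{In particular there are no confined orbits: no such particle remains in the exterior, at bounded radius, for an infinite affine time.}
\end{quote}

\subsection{Null Geodesics}

\subsubsection{Radial Motion}

Photons with $L=0$ follow the lines of constant $U$ or $V$. The ingoing ones cross the horizon by (A1), and the outgoing ones are the rays that can escape. In a static Lifshitz region they do so in finite coordinate time, as found by \citet{ORVV} and \citet{VV}. For this reason they are left out of our statements.

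\subsubsection{Angular Motion}

For $L>0$ we have $\Delta\phi=T$, and Theorem 1 excludes photon spheres, whether stable, unstable or moving within a bounded range of radii.

The logarithm in (\ref{bound1}) is necessary. The massless hyperbolic anti-de Sitter black hole has $\delta=0$, $N^2=r^2/\ell^2-1$, $r_H=\ell$ and $K=n-1$. A photon with turning point $r_M$ obeys $(dr/d\phi)^2=r^2(1-r^2/r_M^2)$. Between the past and future horizons it covers
\begin{equation}
\Delta\phi=2\,\mathrm{arccosh}\,\frac{r_M}{r_H}\geq2\ln\frac{r_M}{r_H}.
\end{equation}
So the coefficient of the logarithm in (\ref{bound1}) exceeds the best possible one by a factor of at most $\sqrt{n/(n-1)}$.

Assumption (A4) is necessary as well. If it fails on a closed $\Sigma$, then $\mathrm{Ric}_\Sigma\geq(n-1)c_0\,d\Sigma^2$ for some $c_0>0$. Take $\delta=0$ and $N^2=r^2/\ell^2+c_0-M/r^{n-1}$, with constant $M>0$. The Ricci tensor of this metric is
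\begin{equation}
\mathrm{Ric}=-\frac{n+1}{\ell^2}\,g+\left[\mathrm{Ric}_\Sigma-(n-1)c_0\,d\Sigma^2\right],
\end{equation}
so (A1)--(A3) hold. The function $N^2/r^2$ has a critical point at $r^{n-1}=(n+1)M/(2c_0)$, where $N^2>0$, and photons stay at this radius forever. Together with Theorem 1 this gives a complete criterion.

\begin{quote}
\textbf{Corollary.} \emph{A closed Riemannian manifold $\Sigma$ is the section of a spacetime satisfying (A1)--(A3) that has a confined orbit if and only if its Ricci curvature is positive everywhere.}
\end{quote}

\subsection{Time-Like Geodesics}

For $m=1$, eq. (\ref{main}) gives $\Delta\tau\leq r_MT_*$ for radial and angular motion alike. With $n=2$ and $K=1$ this is (\ref{intro}). When $K>0$, the bound is independent of the initial velocity and of the matter that the black hole absorbs.

Theorem 1 does not follow from a sign of $\ddot r$ at turning points, which is how the static case is settled. In an evolving black hole a falling particle can bounce, as we now show.

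Take an exterior point $(U_0,V_0)$ of the metric (\ref{vaidya}) with $M=0$. Near it the inequalities (A2) are strict, and (\ref{necex}) is positive for every non-zero null vector. For $n=2$, the mixed derivatives $\partial_U\partial_V$ enter (\ref{ricci}) only through $\partial_U\partial_V(w+\psi)$. We make the change $\psi\to\psi+\zeta$, $w\to w-\zeta$, with
\begin{equation}
\zeta=A\,(U-U_0)(V-V_0)\,\chi\!\left(\varepsilon\ln\frac1\varrho\right).
\end{equation}
Here $\varrho^2=(U-U_0)^2+(V-V_0)^2$, and $\chi$ is a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

The function $\zeta$ is smooth and supported in $\varrho\leq e^{-1/\varepsilon}$. The first and second derivatives of the cutoff are $O(\varepsilon/\varrho)$ and $O(\varepsilon/\varrho^2)$. Hence, for fixed $A$, the quantities $\zeta$, $\partial_U\zeta$, $\partial_V\zeta$, $\partial_U^2\zeta$ and $\partial_V^2\zeta$ tend uniformly to zero with $\varepsilon$, and (A1)--(A4) persist for small $\varepsilon$.

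At $(U_0,V_0)$ the metric and its first derivatives are unchanged, but $\partial_U\partial_V\zeta=A$. For a geodesic with $W>0$ that passes through this point with $\dot r=0$, the value of $\ddot r$ increases by $2Ar\dot U\dot V$. For large $A$, the radius has a strict local minimum there. Thus arbitrarily $C^1$-small perturbations of Mann's black hole reflect particles while obeying the null convergence condition.

\subsection{Capture by Lifshitz Black Holes}

A particle might still avoid the horizon by bouncing to larger and larger radii, or by being incomplete in the exterior. To rule out both, we take the metric (\ref{EF}), subject to (A3) and (A4), and assume that there is a radius $R_0>\sup r_+$ with the following properties.

\begin{itemize}
\item[(B1)] For $r\geq R_0$ we have $\partial_v\delta=0$ and $\partial_vN^2\leq0$. The ratio $N^2/r^2$ is non-decreasing in $r$ and tends to infinity with $r$, uniformly in $v$.
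\item[(B2)] For $r_+\leq r\leq R_0$ the functions $\delta$, $\partial_v\delta$, $N^2$ and $\partial_rN^2$ are bounded. The surface gravity $\kappa=\partial_v\delta+\frac12e^{-\delta}\partial_rN^2$ is non-negative wherever $N^2$ is below some fixed positive number.
\end{itemize}
Condition (B1) expresses Lifshitz behavior, $N^2\sim r^{2z}$ with $z>1$, and allows for incoming radiation. Both conditions hold for the metrics (\ref{vaidya}), which have $\kappa=(4r^2/\ell^2-1)/(2\ell)$, and for the perturbations of Sec. 3.4.

For a particle with $W>0$, define
\begin{equation}
P=m+\frac{L^2}{r^2},\qquad\mathcal V=N^2P,\qquad Z=\frac P{\dot v}>0 .
\end{equation}
The normalization of the velocity and the Euler--Lagrange equation for $r$ are
\begin{equation}
N^2\dot v^2-2e^\delta\dot v\dot r=P,\qquad
\ddot v=-\partial_v\delta\,\dot v^2-\tfrac12e^{-\delta}\left(\partial_rN^2\,\dot v^2+\partial_rP\right).
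\end{equation}
In terms of $Z$ they become
\begin{align}
2e^\delta\dot r&=\frac{\mathcal V}Z-Z,\label{rdot}\\
\dot Z&=P\,\partial_v\delta+\tfrac12e^{-\delta}\partial_r\mathcal V=P\kappa-e^{-\delta}\frac{N^2L^2}{r^3}.\label{Zdot}
\end{align}
The energy $E=N^2\dot v-e^\delta\dot r=\frac12(\mathcal V/Z+Z)$ satisfies $E^2\geq\mathcal V$. In the outer zone $r\geq R_0$, condition (B1) gives
\begin{equation}
\dot Z\geq0,\qquad\dot E=\tfrac12\,\partial_vN^2\,\dot v^2\leq0,
\label{outer}
\end{equation}
and $\mathcal V\to\infty$ as $r\to\infty$, uniformly in $v$. In the inner zone $r\leq R_0$, the quantities $\mathcal V$, $|\dot Z|$, $P$ and $1/P$ are bounded.

Suppose that the particle, continued as far as possible, never reaches the horizon. We derive a contradiction in three steps. The letters $C$, $C'$ denote positive constants.

First, $Z$ is bounded in the inner zone. Indeed, suppose that $Z\geq Z_c$ at some point of this zone, with $Z_c$ large. While $Z\geq Z_c/2$, eq. (\ref{rdot}) gives $\dot r\leq-Z_c/C$. This can last an affine time of at most $CR_0/Z_c$, during which $Z$ changes by less than $Z_c/2$ if $Z_c$ is large enough. The velocity stays bounded, so the particle would fall to the horizon. Hence $Z<Z_c$ whenever $r\leq R_0$.

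Second, $r$ is bounded. Consider an excursion into the outer zone that begins and ends at $R_0$. At its highest point $\mathcal V=Z^2$ by (\ref{rdot}), and $Z$ does not decrease until the particle returns. So $\mathcal V<Z_c^2$ at that point, which bounds the height of all such excursions at once. There are at most two other stays in the outer zone, an initial and a final one. On each of them $\mathcal V\leq E^2$ and (\ref{outer}) bound $r$. Theorem 1 now shows that the affine length of the world line is finite.

Third, $Z$ is bounded away from zero. In the inner zone (B2) implies $\kappa\geq-CN^2$. By (\ref{Zdot}) and (\ref{rdot}),
\begin{equation}
\frac{d\ln Z}{d\lambda}\geq-C'e^{-\delta}\frac{\mathcal V}Z=-C'\left(2\dot r+e^{-\delta}Z\right).
\end{equation}
The integral of $\dot r$ over the time spent in this zone is the change of $\min(r,R_0)$, which is bounded. The integral of $e^{-\delta}Z$ is bounded by the first two steps. In the outer zone $Z$ does not decrease, so $\ln Z$ is bounded below.

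It follows that $\dot v=P/Z$ is bounded, and so is $v$. The particle then stays in a compact part of the closed exterior, where (\ref{Zdot}) and (\ref{rdot}) bound its velocity. Its world line therefore has an end point, which must lie on the horizon, since otherwise the geodesic could be continued. This contradiction proves the following.

\begin{quote}
\textbf{Theorem 2.} \emph{If the metric (\ref{EF}) satisfies (A3), (A4), (B1) and (B2), then every massive particle and every non-radial photon in the exterior crosses the horizon after a finite affine time.}
\end{quote}

\section{Summary}

We have shown that the absence of confined orbits, found by \citet{ORVV} for one static Lifshitz metric, holds for all black holes of the form (\ref{metric}) that satisfy (A1)--(A4), however they evolve. The property depends on the null convergence condition and on a single direction of non-positive Ricci curvature in the horizon section. For closed sections this curvature condition is exactly the right one. In four dimensions it covers every horizon of genus at least one.

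The proper time and the transverse distance available to a particle are bounded by (\ref{main}). For flat sections the bound (\ref{bound2}) is attained in the Rindler geometry. For hyperbolic sections the bound (\ref{bound1}) has the correct logarithmic growth, and its coefficient is determined up to a factor $\sqrt{n/(n-1)}$, which we have not been able to remove. Time dependence allows particles to bounce, but under (B1) and (B2) a Lifshitz black hole still captures all massive particles and all non-radial photons. Our argument uses the warped product form of the metric, and it does not cover rotating or anisotropic black holes.

\end{document}
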